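# Fisher–Lindahl duality from one maximization over a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Zheng proved that exchanging prices and allocations turns the Lindahl equilibria of a public goods market into the Fisher equilibria of a dual private goods market. Their proof passes through the inversion formula for indirect utility, which they derive from the separating hyperplane theorem. We give a short proof of the full theorem that uses neither result. If a bundle $x$ is not optimal for an agent, take her best bundle $z\ge x$ in a small ball around $x$. A multiple of $z-x$ is then a profitable deviation in the dual market. The only outside fact used is that a continuous function attains its maximum on a compact set.

## 1. The theorem

Let $X=\mathbb R^m_{\ge0}$, ordered coordinatewise, and let $|\cdot|$ be the Euclidean norm. Each agent $i\in\{1,\dots,n\}$ has a budget $B_i>0$ and a utility $u_i:X\to\mathbb R_{\ge0}$. As in [TZ, Assumption 1], each utility $u=u_i$ is:

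- *continuous*;
- *non-decreasing*: $y\ge x$ implies $u(y)\ge u(x)$;
- *locally nonsatiated*: arbitrarily near each $x\in X$ there is a $y\in X$ with $u(y)>u(x)$;
- *quasi-concave*: $u\ge\min\{u(x),u(y)\}$ on the segment from $x$ to $y$.

The *indirect utility* and the *dual utility* of agent $i$ are

$$
v_i(p)=\sup\{u_i(y): y\in X,\ p\cdot y\le B_i\},\qquad \tilde u_i(p)=1/v_i(p)\qquad(p\in X),
$$

with $1/\infty=0$. Local nonsatiation at $0$ ensures that $v_i(p)>0$.

Call a tuple $(a;b_1,\dots,b_n)$ of vectors in $X$ *balanced* if

- $a\cdot b_i\le B_i$ for every agent $i$, and
- $\sum_i b_{ij}\le1$ for every good $j$, with equality whenever $a_j>0$.

The two equilibrium notions [TZ, Definitions 1 and 2] then read as follows.

- An allocation $x$ with personal prices $p_1,\dots,p_n$ is a **Lindahl equilibrium** if $(x;p_1,\dots,p_n)$ is balanced and, for each $i$, the bundle $x$ maximizes $u_i$ on $\{y\in X:p_i\cdot y\le B_i\}$.
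- A price vector $p$ with personal allocations $x_1,\dots,x_n$ is a **Fisher equilibrium** if $(p;x_1,\dots,x_n)$ is balanced and, for each $i$, the bundle $x_i$ maximizes $u_i$ on $\{y\in X:p\cdot y\le B_i\}$.

**Theorem** ([TZ, Theorem 2]). *The allocation $x$ with personal prices $p_1,\dots,p_n$ is a Lindahl equilibrium for the utilities $(u_i)$ if and only if the price vector $x$ with personal allocations $p_1,\dots,p_n$ is a Fisher equilibrium for the utilities $(\tilde u_i)$ and the same budgets.*

## 2. Previous work and what is new

The theorem is due to Tao and Zheng [TZ]. They note that Ruys [R] used a similar duality to prove that Lindahl equilibria exist. The simplest proof of the full statement known to me is theirs [TZ, Sections 3 and 7.1]. It rests on the inversion formula

$$
u(x)=\inf\{v(q):q\in X,\ q\cdot x\le B\}. \tag{1}
$$

Versions of (1) are classical; see Samuelson [S], Diewert [D], Crouzeix [C] and, under minimal hypotheses, Martínez-Legaz [M]. The hard direction in [TZ] has these steps:

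1. Check that $\{u\ge u(x)+\varepsilon\}$ is nonempty, closed and convex.
2. Separate it from $x$ by the separating hyperplane theorem.
3. Show that the normal is nonnegative by going to infinity along each coordinate ray.
4. Make the separating threshold positive and rescale the normal to a price.
5. Let $\varepsilon\to0$ to get (1), and deduce the equivalence of the two optimality conditions.

For differentiable utilities with positive partial derivatives there is a textbook shortcut: take a price proportional to $\nabla u(x)$ [JR, §2.1]. This does not give the full theorem. The gradient may vanish or fail to exist, and there may be no price at all at which $x$ is optimal. The latter happens for $u(y)=y_1+\sqrt{y_2}$ at $x=(1,0)$.

**What is new** here is the proof. The gradient shortcut works in full generality once the gradient is replaced by the best step of a small fixed length. This step exists by compactness and can visibly be taken nonnegative. Of the five steps above, only the rescaling survives. There is no level set, separation theorem, argument at infinity or inversion formula. Zero prices, boundary bundles (including $x=0$) and infinite indirect utility need no separate treatment.

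Two ingredients have precedents. Optimizing over a ball is the basic step of the ball-proximal method [GLRR], where, for convex objectives, the step is known to be parallel to a subgradient at its endpoint. The expansion of a square in (4) below is the one used in the classical nearest-point proof of separation [NM, §16].

## 3. Proof of the theorem

Both sides of the theorem require the same tuple $(x;p_1,\dots,p_n)$ to be balanced, so assume that it is. Fix an agent and drop the index $i$. Every $q\in X$ with $q\cdot x\le B$, including $q=p$, satisfies $v(q)\ge u(x)$. The agent's optimality condition in the Lindahl market is therefore $u(x)=v(p)$. Since $\tilde u=1/v$, her optimality condition in the dual Fisher market is

$$
v(q)\ge v(p)\quad\text{for all } q\in X \text{ with } q\cdot x\le B. \tag{2}
$$

If $u(x)=v(p)$, then (2) holds by the inequality just noted. Suppose instead that $u(x)<v(p)$. We construct a $q$ violating (2).

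**Construction.** By continuity, choose $r>0$ so that $u<v(p)$ on the compact set

$$
C=\{y\in X:|y-x|\le r\},
$$

and let $z$ maximize $u$ on $C$. We may take $z\ge x$, because the coordinatewise maximum of $z$ and $x$ is no farther from $x$ than $z$ is and, by monotonicity, no worse. By local nonsatiation,

$$
\text{every maximizer of $u$ on $C$ is at distance exactly $r$ from $x$.} \tag{3}
$$

So $d=z-x$ is nonnegative and has length $r$, and $0\le d\cdot x<d\cdot x+r^2=d\cdot z$. Hence

$$
q=\frac{2B}{d\cdot x+d\cdot z}\,d\ \in X\qquad\text{satisfies}\qquad q\cdot x<B<q\cdot z .
$$

**Verification.** Suppose some $y\in X$ has $q\cdot y\le B$ and $u(y)\ge u(z)$. Then $q\cdot y<q\cdot z$, so $d\cdot(y-z)<0$. For small $t\in(0,1)$, the bundle $w=z+t(y-z)$ therefore satisfies

$$
|w-x|^2=r^2+2t\,d\cdot(y-z)+t^2|y-z|^2<r^2. \tag{4}
$$

But $u(w)\ge u(z)$ by quasi-concavity, which contradicts (3). Hence no such $y$ exists, and $v(q)\le u(z)<v(p)$. This violates (2). ∎

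## 4. Remarks

Nothing in this section is needed for the proof above.

### 4.1 The companion statements

The reverse duality [TZ, Remark 1] says that $(p;x_1,\dots,x_n)$ is a Fisher equilibrium for $(u_i)$ exactly when it is a Lindahl equilibrium for $(\tilde u_i)$, with $p$ read as the allocation. It follows by applying the one-agent equivalence of Section 3 to the pairs $(x_i,p)$ in place of $(x,p_i)$.

Formula (1) is a by-product. The construction used $v(p)$ only as a number larger than $u(x)$. So for every $\alpha>u(x)$ it gives a $q\in X$ with $q\cdot x\le B$ and $u(x)\le v(q)<\alpha$.

### 4.2 Weaker hypotheses

With the convention $1/0=\infty$, the theorem holds for all upper semicontinuous, non-decreasing, quasi-concave utilities. Only the choice of $z$ changes, to the classical nearest point.

Pick $\alpha$ with $u(x)<\alpha<v(p)$, and let $z$ be a point of the nonempty closed set $\{u\ge\alpha\}$ nearest to $x$. As before we may take $z\ge x$. Put $r=|z-x|>0$ and define $q$ by the same formula. If some $y\in X$ had $q\cdot y\le B$ and $u(y)\ge\alpha$, then (4) and quasi-concavity would give a point of $\{u\ge\alpha\}$ nearer to $x$. Hence $v(q)\le\alpha<v(p)$.

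### 4.3 The omitted citation carries the difficulty

In comparing proofs, one might count an appeal to the separating hyperplane theorem as free. That would be misleading here, because the one-agent case of the theorem already implies that a point can be strictly separated from a compact convex set not containing it.

To see this, let $K$ be nonempty, compact and convex, and let $x\notin K$. After an injective affine map into one more dimension, we may assume that $K$ and $x$ lie in the simplex $\{y\in X:\mathbf 1\cdot y=1\}$. Take one agent with $B=1$, $p=\mathbf 1$ and

$$
u(y)=\exp\bigl(\mathbf 1\cdot y-\operatorname{dist}(y,K+X)\bigr).
$$

The distance to the closed convex set $K+X$ is continuous, convex and non-increasing, so $u$ satisfies all four hypotheses. We have $v(p)=e$ and $u=e$ on $K$. Since $K+X$ meets the simplex only in $K$, we also have $u(x)<e$.

Thus $(x;p)$ is balanced but is not a Lindahl equilibrium. By the theorem, some $q\in X$ has $q\cdot x\le1$ and $v(q)<e$. The second inequality forces $q\cdot y>1$ for all $y\in K$, so $q$ separates $x$ from $K$.

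Every proof of the theorem therefore also proves this separation statement or imports something that implies it. The proof in [TZ] imports separation and then adapts the hyperplane to the market. Section 3 builds the required price directly.
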